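\documentclass[reqno,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\Sym}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dO}{\partial\Omega}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Comparison for nonlocal oblique derivative problems]
{On the comparison principle for nonlocal oblique derivative problems: a proof by quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the comparison principle of Barles, Georgelin and Jakobsen for degenerate elliptic nonlocal equations with Lipschitz oblique derivative conditions outside a bounded $C^2$ domain. The test-function is a quadratic form, corrected finitely many times at maximum points. For unbounded solutions we require the tail of the nonlocal term to be semicontinuous. This is automatic under the growth assumptions used by these authors, and an example shows that the theorem is false without it.
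\end{abstract}

\maketitle

\section{Introduction}

Barles, Georgelin and Jakobsen \cite{BGJ} developed a viscosity theory for nonlocal equations whose oblique derivative condition holds on the whole complement of the domain. We give a simpler proof of their main result, the comparison principle \cite[Theorem 4.2]{BGJ}.

The problem reads
\begin{align}
F(x,u,Du,D^2u,\I[u](x))&=0 &&\text{in }\Omega,\label{E}\\
\gamma(x)\cdot Du&=g(x) &&\text{in }\Omega^c.\label{BC}
\end{align}
The domain $\Omega\subset\R^N$ is bounded and of class $C^2$, with outward unit normal $n$. The function $F$ is continuous, and nonincreasing in its last two arguments. With $B=\{|z|<1\}$, the nonlocal term is
\[
\I[\phi](x)=\int\big[\phi(x+j(x,z))-\phi(x)-D\phi(x)\cdot j(x,z)1_B(z)\big]\,d\mu(z),
\]
where $\mu$ is a positive Radon measure on $\R^M\setminus\{0\}$, and $j$ is measurable in $z$ and continuous in $x$ for $\mu$-a.e.\ $z$. We keep the hypotheses and labels of \cite{BGJ}.
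\begin{itemize}
\item[(A1)] $\int |z|^2\wedge1\,d\mu<\infty$, $|j(x,z)|\le c(j)|z|$ for $z\in B$, and
\[
\int|j(x,z)-j(y,z)|^2d\mu\le\bar c|x-y|^2,\qquad
\int_{B^c}|j(x,z)-j(y,z)|\,d\mu\le\bar c|x-y|.
\]
\item[(BC1)] $\gamma$ and $g$ are bounded and Lipschitz on $\R^N$, and $\gamma\cdot n\ge\nu>0$ on $\dO$.
\item[(BC2)] For each $y\notin\Ob$, the solution of $\dot Z_y=-\gamma(Z_y)$, $Z_y(0)=y$, first meets $\Ob$ at a finite time $\tau_y$.
\end{itemize}

The proof in \cite{BGJ} starts from the test-function of Barles \cite{Ba99}, which rests on a delicate regularization of the boundary operator. It then estimates this function along pairs of trajectories, in order to bring maximum points back to $\Ob$ \cite[Lemmas 4.3 and 4.4]{BGJ}. The nonlocal terms are left to \cite{BI}. Other constructions for local equations \cite{DI,Is} allow rougher domains but need smoother boundary operators; see \cite{BDL} for a discussion of the Lipschitz case.

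We need neither that test-function nor the estimates along pairs of trajectories. Two observations replace them.

First, if the variables are doubled and a maximum point $(x,y)$ is not in $\Ob\times\Ob$, it suffices to write \eqref{BC} at whichever of $x,y$ is farther from $\Omega$. Exterior points are then treated by the same computation as boundary points.

Second, for smooth data one can use a quadratic form $\langle A(x-y),x-y\rangle$ with $A\gamma=n$, as in Lions and Sznitman \cite{LS} and Lions \cite{Li}. For Lipschitz data such a field $A$ cannot in general be $C^2$. But the relation $A\gamma=n$ is needed only approximately, and only at one maximum point. If it fails there, we correct $A$ by an explicit formula and maximize again. Each correction halves the bound on the error, so the process stops after $O(\log\frac1\eps)$ steps. A good choice of $\eps$ absorbs this logarithm.

Several of the devices are borrowed. Repeated perturbation at maximum points is the method of Borwein and Preiss \cite{BP}. The correction contains the symmetric rank-two update of quasi-Newton methods \cite{DM}. The choice of $\eps$ is a discrete form of Struwe's monotonicity trick \cite{St}. The treatment of the nonlocal term adapts \cite{JK,BI}. The only results used without proof are Proposition 3.7 and Theorem 3.2 of the User's Guide \cite{CIL}, both recalled below.

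Our statement differs from the printed one in one respect. In \cite{BGJ} the tail integrals of unbounded sub- and supersolutions are only required to be finite at each point. Read in this way the theorem is false (Section \ref{sec:ex}). We therefore ask that these integrals be semicontinuous, see (T) below. This is no restriction for bounded solutions, for bounded jumps, or under the assumption (BC3) with which the theorem is applied in \cite{BGJ}.

Section \ref{sec:prelim} collects three preliminary lemmas. The theorem is stated and proved in Section \ref{sec:main}. Section \ref{sec:ex} contains the counterexample and a remark on convex domains.

\section{Preliminary results}\label{sec:prelim}

The first lemma is the only use of (BC2) in the comparison proof. It is the endpoint case of \cite[Lemma 2.1]{BGJ}, and we prove it by a condensed form of the argument given there.

\begin{lemma}\label{flow}
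Assume {\rm(BC1)} and {\rm(BC2)}. If $w$ is locally bounded and usc, and $\gamma\cdot Dw\le g$ in $\Ob^c$ in the viscosity sense, then
\[
w(y)\le w(Z_y(\tau_y))+\int_0^{\tau_y}g(Z_y(s))\,ds\qquad\text{for all }y\notin\Ob .
\]
\end{lemma}

\begin{proof}
Write $Z=Z_y$, and fix $0<T<\tau_y$ and $a>0$. Let $(x,t)$ maximize
\[
w(x)+\int_0^t\big(g(Z(s))+a\big)ds-\frac{|x-Z(t)|^2}{2\eps}
\]
for $t\in[0,T]$ and $x$ in a compact neighborhood of $Z([0,T])$ in $\Ob^c$. The penalization term at the maximum tends to $0$ with $\eps$ \cite[Proposition 3.7]{CIL}. With $p=(x-Z(t))/\eps$ we thus have $\gamma(x)\cdot p\le g(x)$ for small $\eps$. If $t<T$, the right derivative in $t$ gives $g(Z(t))+a\le\gamma(Z(t))\cdot p$. Together these imply $a\le C|x-Z(t)|(1+|p|)\to0$, which is absurd.

So $t=T$ for small $\eps$. Comparing with the value at $(y,0)$ and letting $\eps\to0$, we get $w(y)\le w(Z(T))+\int_0^T(g(Z(s))+a)\,ds$. Now let $a\to0$ and $T\uparrow\tau_y$.
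\end{proof}

Next we recall the theorem on sums \cite[Theorem 3.2 and (3.10)]{CIL}. If $U$ is usc, $V$ is lsc, and $U(a)-V(b)-\frac\alpha2|a-b|^2$ has a maximum at $(0,0)$, then there are $(0,X)\in\overline J^{2,+}U(0)$ and $(0,Y)\in\overline J^{2,-}V(0)$ with
\begin{equation}\label{sums}
-3\alpha I\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le3\alpha\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\end{equation}
For nonlocal equations we also need a uniform paraboloid at the approximating points.

\begin{lemma}\label{jets}
Let $U$ and $-V$ be bounded and usc on $\{|a|\le r\}$, with $U(0)=V(0)=0$ and $U(a)-V(b)\le\kappa|a-b|^2$, where $\kappa>0$. Then there are $X,Y$ satisfying \eqref{sums} with $\alpha=6\kappa$, points $a_i$, and $(p_i,X_i)\in J^{2,+}U(a_i)$, such that $(a_i,U(a_i),p_i,X_i)\to(0,0,0,X)$ and
\begin{equation}\label{parab}
U(a)\le U(a_i)+p_i\cdot(a-a_i)+3\kappa|a-a_i|^2\qquad\text{for }|a|\le r .
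\end{equation}
The same holds with $(-V,-Y)$ in place of $(U,X)$.
\end{lemma}

\begin{proof}
Let $\hat U(c)=\max_a\{U(a)-3\kappa|a-c|^2\}$ and $\hat V(c)=\min_b\{V(b)+3\kappa|b-c|^2\}$. Since $|a-b|^2\le3(|a-c|^2+|c-c'|^2+|c'-b|^2)$, we have $\hat U(c)-\hat V(c')\le3\kappa|c-c'|^2$. Also $\hat U(0)\ge0\ge\hat V(0)$, so both values vanish. The theorem on sums provides $X,Y$ and $(p_i,X_i)\in J^{2,+}\hat U(c_i)$ with $(c_i,\hat U(c_i),p_i,X_i)\to(0,0,0,X)$.

Let $a_i$ attain the maximum in $\hat U(c_i)$. The function $U(a_i)-3\kappa|a_i-\cdot|^2$ touches $\hat U$ from below at $c_i$, so $p_i=6\kappa(a_i-c_i)$. Hence $a_i\to0$ and $U(a_i)\to0$, and \eqref{parab} is just the maximality of $a_i$. Finally $U(a_i+h)-U(a_i)\le\hat U(c_i+h)-\hat U(c_i)$ for small $h$, so $(p_i,X_i)\in J^{2,+}U(a_i)$. The argument for $-V$ is the same.
\end{proof}

We end with the behavior at infinity. As in \cite{BGJ}, sub- and supersolutions $w$ are locally bounded and satisfy
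\begin{equation}\label{integ}
\int_{B^c}|w(x+j(x,z))|\,d\mu(z)<\infty\qquad\text{for }x\in\Ob .
\end{equation}
Set $T_w(x)=\int_{B^c}w(x+j(x,z))\,d\mu(z)$. For a subsolution $u$ and a supersolution $v$ we require that the tails inherit the semicontinuity of the functions:
\begin{itemize}
\item[(T)] $T_u$ is usc and $T_v$ is lsc on $\Ob$.
\end{itemize}

\begin{lemma}\label{tail}
Assume {\rm(A1)}, {\rm(BC1)} and {\rm(BC2)}. Let $u$ and $-v$ be locally bounded and usc, satisfy \eqref{integ}, and let $\gamma\cdot Du\le g\le\gamma\cdot Dv$ in $\Ob^c$ in the viscosity sense. Then {\rm(T)} holds in each of the following cases:
\begin{itemize}
\item[(a)] $u$ is bounded above and $v$ is bounded below;
\item[(b)] $j$ is bounded on $\Ob\times B^c$;
\item[(c)] assumption {\rm(BC3)} of \cite{BGJ} holds: either $g$ has compact support, or $\tau_y\le\tilde c(1+|y|)$ and $\sup_{x\in\Ob}\int_{B^c}|j(x,z)|\,d\mu<\infty$.
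\end{itemize}
\end{lemma}

\begin{proof}
Cases (a) and (b) follow from Fatou's lemma. By transversality every trajectory starting in $\Omega^c$ enters the open set $\Omega$, so $\tau$ is bounded on bounded sets. If $g$ has compact support, the integral in Lemma \ref{flow} is therefore bounded, and we are in case (a). In the remaining case, Lemma \ref{flow} gives $u,-v\le C(1+|\cdot|)$. By (A1), $T_{1+|\cdot|}$ is finite and continuous on $\Ob$, and we apply Fatou's lemma to $C(1+|\cdot|)-u$ and $C(1+|\cdot|)+v$.
\end{proof}

\section{Oblique derivative conditions in bounded $C^2$ domains}\label{sec:main}

For $0<\delta<1$, let $\I_\delta[\phi](x)$ be the part of $\I[\phi](x)$ coming from $|z|<\delta$, and let
\[
\I^\delta[u,\phi](x)=\int_{|z|\ge\delta}\big[u(x+j(x,z))-u(x)-D\phi(x)\cdot j(x,z)1_B(z)\big]\,d\mu(z).
\]

\begin{definition}[{\cite[Definition 4.1]{BGJ}}]\label{def}
A locally bounded usc function $u$ on $\R^N$ satisfying \eqref{integ} is a subsolution of \eqref{E}--\eqref{BC} if the following holds. Whenever $\phi\in C^2(\R^N)$ and $x$ maximizes $u-\phi$ over $B_{c(j)\delta}(x)$, either
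\[
x\in\Ob\quad\text{and}\quad F\big(x,u(x),D\phi(x),D^2\phi(x),\I_\delta[\phi](x)+\I^\delta[u,\phi](x)\big)\le0,
\]
or $x\notin\Omega$ and $\gamma(x)\cdot D\phi(x)\le g(x)$. Supersolutions are lsc and are defined with minima and reversed inequalities.
\end{definition}

The hypotheses on $F$ are the following.
\begin{itemize}
\item[(A2)] There is $\lambda_0>0$ with $F(x,r,p,X,l)-F(x,s,p,X,l)\ge\lambda_0(r-s)$ for $r\ge s$.
\item[(A3-3)] For all $R,K>0$ there is a modulus $m_{R,K}$ such that
\[
F(y,r,q,Y,l)-F(x,r,p,X,l)\le m_{R,K}\Big(\eta+|x-y|(1+|p|\vee|q|)+\frac{|x-y|^2}{\eps^2}\Big)
\]
whenever $x,y\in\Ob$, $|r|\le R$, $|x-y|\le\eta\eps$, $|p-q|\le K\eta\eps(1+|p|\wedge|q|)$ and
\begin{equation}\label{mat}
-\frac K{\eps^2}I\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\frac K{\eps^2}\begin{pmatrix}I&-I\\-I&I\end{pmatrix}+K\eta I .
\end{equation}
\item[(A4)] $F$ is nonincreasing and Lipschitz in $l$, with a uniform constant $L_F$.
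\end{itemize}
The word ``nondecreasing'' in (A4) of \cite{BGJ} is a misprint, as the ellipticity condition (1.3) there shows.

\begin{theorem}[Comparison]\label{main}
Assume {\rm(A1)}, {\rm(A2)}, {\rm(A3-3)}, {\rm(A4)}, {\rm(BC1)} and {\rm(BC2)}. Let $u$ be a subsolution and $v$ a supersolution of \eqref{E}--\eqref{BC}, satisfying {\rm(T)}. Then $u\le v$ in $\R^N$.
\end{theorem}

Applying Lemma \ref{flow} to $u$ and to $-v$ (with $-g$), we see that
\[
M:=\sup_{\R^N}(u-v)=\max_{\Ob}(u-v).
\]
For the rest of this section we suppose that $M>0$.

\subsection{The test-function}

Let $d\in C^2(\R^N)$ be a truncation of the signed distance to $\dO$. We take it negative in $\Omega$, positive outside $\Ob$, locally constant away from $\dO$, and such that $n:=Dd$ extends the normal and satisfies $|n|\le1$. Dividing $\gamma$ and $g$ by $\max(\gamma\cdot n,\nu/2)$ affects neither (BC1) nor Definition \ref{def}. So we may assume that
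\[
\gamma\cdot n=1\quad\text{near }\dO .
\]
Fix a closed ball $Q$ containing all points within distance $c(j)+1$ of $\Ob$.

To treat $\gamma$ and $g$ together, we view $\R^N$ as a subspace of $\R^{N+1}$, with unit normal $\ee$. For $x,y\in\R^N$, $\eps>0$ and a $C^2$ field of symmetric matrices $A:\R^N\to\Sym^{N+1}$, set
\[
\xi=\frac{x+y}2,\qquad W=\frac{x-y}\eps+\eps\ee,\qquad \psi_A(x,y)=\frac12\langle A(\xi)W,W\rangle .
\]
Note that $|W|\ge\eps$ and $|x-y|\le\eps|W|$. The gradients $p=D_x\psi_A$ and $q=-D_y\psi_A$ are given by
\begin{equation}\label{pq}
\frac{p+q}2\cdot h=\frac1\eps\langle A(\xi)W,h\rangle,\qquad (p-q)\cdot h=\frac12\langle\partial_hA(\xi)W,W\rangle\qquad(h\in\R^N).
\end{equation}
Put $\tilde n=n+g\ee$, and call $E_A=A\gamma-\tilde n$ the \emph{error} of $A$. Taking $h=\gamma(\xi)$, we find, with all coefficients evaluated at $\xi$,
\begin{equation}\label{key}
\begin{aligned}
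\gamma\cdot p-g&=\tfrac1\eps(n+E_A)\cdot W+\tfrac14\langle\partial_\gamma A\,W,W\rangle,\\
\gamma\cdot q-g&=\tfrac1\eps(n+E_A)\cdot W-\tfrac14\langle\partial_\gamma A\,W,W\rangle .
\end{aligned}
\end{equation}

The field
\[
A^*=\tilde n\otimes\tilde n+|\gamma|^2I-\gamma\otimes\gamma+|d|\,I
\]
is bounded and Lipschitz. Since $\tilde n\cdot\gamma=1$ on $\dO$, it satisfies $A^*\gamma=\tilde n$ on $\dO$, and $A^*\ge c_0I$ on $\R^N$ for some $c_0>0$. Let $\tilde A$ be a mollification of $A^*$; it obeys the same upper, lower and Lipschitz bounds. Define
\[
A_0=\exp(\Lambda d)\,\tilde A,\qquad c_1=\tfrac12c_0\exp(-\Lambda\|d\|_\infty).
\]
The constant $\Lambda>0$ will be fixed in Lemma \ref{bad} and then the mollification radius in Lemma \ref{corr}, both in terms of the data only.

We call a $C^2$ field $A$ \emph{admissible} if $|A-A_0|\le c_1$ and $|D(A-A_0)|\le1$ on $Q$. Such fields satisfy
\[
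c_1I\le A\le C_1I,\qquad|DA|\le C_1\qquad\text{on }Q,
\]
with $C_1$ independent of the radius. For $\eta\in(0,1)$ and admissible $A$, we maximize over $Q\times Q$ the function
\[
\Phi_A(x,y)=u(x)-v(y)-\eta\,d^+(x)^3-\psi_A(x,y).
\]

\begin{lemma}\label{log}
For each $\eta$ there is a sequence $\eps\to0$ along which, uniformly over admissible $A$ and maximum points $(x,y)$ of $\Phi_A$,
\[
|W|^2\log\tfrac1\eps\to0,\qquad\dist(x,\Ob)\to0,\qquad\Phi_A(x,y)\ge M-C_1\eps^2 .
\]
\end{lemma}

\begin{proof}
The function $\Theta(\lambda)=\max_{Q\times Q}\{u(x)-v(y)-\eta d^+(x)^3-\lambda|x-y|^2\}$ is nonincreasing and at least $M$. Since $c_1|W|^2\le2\psi_A\le C_1|W|^2$, at a maximum point we have
\[
\Theta\Big(\frac{C_1}{2\eps^2}\Big)-C_1\eps^2\le\Phi_A(x,y)\le\Theta\Big(\frac{c_1}{4\eps^2}\Big)-\frac{c_1}4|W|^2 .
\]
This gives the last assertion. For $\eps_i^2=(c_1/2C_1)^i$ it also gives
\[
\frac{c_1}4|W|^2\le\theta_i:=\Theta\Big(\frac{c_1}{4\eps_i^2}\Big)-\Theta\Big(\frac{c_1}{4\eps_{i+1}^2}\Big)+C_1\eps_i^2 .
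\]
The differences telescope, so $\sum\theta_i<\infty$, and $i\theta_i\to0$ along a subsequence. This is the first assertion. Finally, any limit $\hat x$ of the points $x$ satisfies $(u-v)(\hat x)-\eta d^+(\hat x)^3\ge M$, and so lies in $\Ob$.
\end{proof}

From now on $\eps$ is a sufficiently small term of this sequence. We call a maximum point $(x,y)$ of $\Phi_A$ \emph{bad} if
\[
\big[\,d(x)\ge d^+(y)\ \text{ and }\ \gamma(x)\cdot p\le g(x)\,\big]\quad\text{or}\quad
\big[\,d(y)\ge d^+(x)\ \text{ and }\ \gamma(y)\cdot q\ge g(y)\,\big],
\]
and \emph{good} otherwise. By Lemma \ref{log}, $\dist(\xi,\dO)\to0$ uniformly over bad points.

\begin{lemma}\label{bad}
There is $\Lambda$, depending only on $\gamma,g,d$, such that for every admissible $A$:

\noindent{\rm(a)} At a good maximum point, $x,y\in\Ob$ and
\begin{equation}\label{strict}
\gamma(x)\cdot p>g(x)\ \text{ if }x\in\dO,\qquad\gamma(y)\cdot q<g(y)\ \text{ if }y\in\dO .
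\end{equation}
{\rm(b)} At a bad maximum point,
\begin{equation}\label{angle}
\frac{|n(\xi)\cdot W|}{|W|}+\eps^2\le|E_A(\xi)| .
\end{equation}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{log}, $x$ and $y$ are close to $\Ob$, and in particular interior to $Q$. If $d(x)\ge d(y)$ and $x\notin\Ob$, Definition \ref{def} gives $\gamma(x)\cdot p+3\eta d(x)^2\le g(x)$, so the point is bad. If $d(y)\ge d(x)$ and $y\notin\Ob$, it gives $\gamma(y)\cdot q\ge g(y)$, and the point is again bad. Hence a good point lies in $\Ob\times\Ob$, and \eqref{strict} follows from the definition of a good point.

(b) Here $C$ denotes constants depending only on $\gamma,g,d$. For given $\Lambda$ and small $\eps$, we have $\frac12\le\exp(\Lambda d)\le2$ and $\gamma\cdot n=1$ at $\xi$. Therefore, at $\xi$, $|A|\le C$ and
\[
\partial_\gamma A=\exp(\Lambda d)(\Lambda\tilde A+\partial_\gamma\tilde A)+\partial_\gamma(A-A_0)\ge\big(\tfrac12\Lambda c_0-C\big)I .
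\]
By \eqref{pq}, $|p|+|q|\le C|W|/\eps$ for small $\eps$. So replacing $\xi$ by $x$ or $y$ on the left of \eqref{key} costs at most $C|W|^2$.

In the first bad case $d(x)\ge d(y)$, so $n(\xi)\cdot(x-y)\ge-C|x-y|^2$. This implies $n(\xi)\cdot W\ge|n(\xi)\cdot W|-C\eps|W|^2$. The first line of \eqref{key} now yields
\[
0\ge\eps\big(\gamma(x)\cdot p-g(x)\big)\ge|n(\xi)\cdot W|-|E_A(\xi)||W|+\big(\tfrac18\Lambda c_0-C\big)\eps|W|^2 .
\]
In the second bad case, the second line of \eqref{key} gives the same lower bound for $\eps(g(y)-\gamma(y)\cdot q)\le0$. Choose $\Lambda$ with $\frac18\Lambda c_0-C\ge1$, divide by $|W|$, and use $|W|\ge\eps$.
\end{proof}

Thus at a bad point the error is not too small, and $W$ is orthogonal to $n$ up to this error. The second fact lets us remove the error while hardly moving $\xi$.

\begin{lemma}\label{corr}
The mollification radius can be chosen, independently of $\eta$ and $\eps$, so that some admissible $A$ with $|D^2A|\le C\log\frac1\eps$ on $Q$ has a good maximum point. The constant $C$ does not depend on $\eta$ or $\eps$.
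\end{lemma}

\begin{proof}
Let $L\ge\|\gamma\|_\infty+2$ be a Lipschitz constant on $Q$ for $n$ and for all $E_A$ with $A$ admissible. It can be taken independent of the radius. We shall define $A_{k+1}=A_k+H_k$, where
\[
H_k(\xi)=S_k+L\sigma_k\Big(\sqrt{(11L)^2|\xi-\xi_k|^2+\sigma_k^2}-2\sigma_k\Big)I,\qquad\sigma_k=2^{-k}\sigma_0,
\]
with $\xi_k\in Q$ and a constant symmetric matrix $S_k$ such that $|S_k|\le L\sigma_k$. On $Q$ we have $|H_k|+|DH_k|\le C_2\sigma_k$ and $|D^2H_k|\le C_2$, where $C_2$ depends only on $L$ and $Q$, provided $\sigma_0\le1$. Fix $\sigma_0\le1/(4L^2)$ with $2C_2\sigma_0\le\min(c_1,1)$. Then every $A_k$ is admissible. Next fix the radius so that $|E_{A_0}|\le\sigma_0/2$ on $\dO$.

Let $(x_k,y_k)$ be a maximum point of $\Phi_{A_k}$, and let $\xi_k,W_k$ be the corresponding values of $\xi,W$. If it is good, we stop. We show by induction that $S_k$ can be chosen so that, as long as the points are bad,
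\begin{equation}\label{ind}
|E_{A_k}(\xi_k)|\le\sigma_k .
\end{equation}
For $k=0$ this holds because $\xi_0$ is close to $\dO$.

Suppose that $(x_k,y_k)$ is bad and satisfies \eqref{ind}. Write $E,n,\gamma$ for the values of $E_{A_k},n,\gamma$ at $\xi_k$, and take
\[
S_k=(E\cdot\gamma)\,n\otimes n-E\otimes n-n\otimes E .
\]
Then $|S_k|\le L\sigma_k$ and, as $\gamma\cdot n=1$,
\begin{equation}\label{S}
S_k\gamma=-E,\qquad|\langle S_kW,W\rangle|\le L\sigma_k|n\cdot W||W|\quad\text{for all }W\in\R^{N+1}.
\end{equation}
We have $H_k(\xi_k)=S_k-L\sigma_k^2I$, and $|n\cdot W_k|\le\sigma_k|W_k|$ by \eqref{angle}. Hence
\[
\psi_{H_k}(x_k,y_k)\le0,\qquad|E_{A_{k+1}}(\xi_k)|=L\sigma_k^2|\gamma|\le\sigma_k/4 .
\]
Since $\Phi_{A_{k+1}}=\Phi_{A_k}-\psi_{H_k}$, the maximality of the two points gives
\[
\psi_{H_k}(x_{k+1},y_{k+1})\le\psi_{H_k}(x_k,y_k)\le0 .
\]
Put $r=|\xi_{k+1}-\xi_k|$, so that $|E_{A_{k+1}}(\xi_{k+1})|\le\sigma_k/4+Lr$. If the new point is bad, then \eqref{angle} implies $|n\cdot W_{k+1}|\le(\sigma_k/4+2Lr)|W_{k+1}|$. By \eqref{S},
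\[
0\ge2\psi_{H_k}(x_{k+1},y_{k+1})\ge L\sigma_k|W_{k+1}|^2\Big(11Lr-2\sigma_k-\frac{\sigma_k}4-2Lr\Big).
\]
Thus $Lr\le\sigma_k/4$, and \eqref{ind} holds for $k+1$.

By \eqref{angle} and \eqref{ind}, a bad point at step $k$ forces $\eps^2\le2^{-k}$. So we stop at some $k\le1+2\log_2\frac1\eps$, and $|D^2A_k|\le|D^2A_0|+kC_2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix $0<\eta<\min(M,1)$. Let $A$ and the good maximum point $(\bx,\by)\in\Ob\times\Ob$ be given by Lemma \ref{corr}, with the corresponding $\xi,W,p,q$. The constants $C$ and $K\ge1$ below depend on neither $\eta$ nor $\eps$.

\smallskip\noindent\emph{Step 1: estimates at the maximum point.}
By \eqref{pq}, $|p-q|\le C|W|^2$ and $|p|+|q|\le C|W|/\eps$. Taking $h=\bx-\by$ in the first identity of \eqref{pq} and using $A\ge c_1I$, we get $|\bx-\by|/\eps^2\le C(1+|p+q|)$. Hence $|W|\le C\eps(1+|p|\wedge|q|)$. Since $W\to0$, for small $\eps$ we obtain
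\begin{equation}\label{small}
\begin{gathered}
u(\bx)-v(\by)\ge M-\eta,\qquad|\bx-\by|\le\eta\eps,\\
|p-q|\le\eta\eps(1+|p|\wedge|q|),\qquad\eps(1+|p|\vee|q|)\le\eta .
\end{gathered}
\end{equation}

Let $|a|,|b|\le c(j)+1$, $h=(a+b)/2$ and $W'=(a-b)/\eps$. Then
\begin{align*}
&\psi_A(\bx+a,\by+b)-\psi_A(\bx,\by)-p\cdot a+q\cdot b\\
&\quad=\tfrac12\big\langle(A(\xi+h)-A(\xi)-\partial_hA(\xi))W,W\big\rangle+\big\langle(A(\xi+h)-A(\xi))W,W'\big\rangle\\
&\qquad+\tfrac12\langle A(\xi+h)W',W'\rangle\\
&\quad\le C|W|^2\log\tfrac1\eps\,|h|^2+C|W'|^2 .
\end{align*}
By Lemma \ref{log}, $|W|^2\log\frac1\eps\le\eta$ for small $\eps$. Moreover $d^+(\bx)=0$ and $d^+(\bx+a)^3\le C|a|^2$. The maximality of $(\bx,\by)$ therefore shows that
\begin{align*}
U(a)&=u(\bx+a)-u(\bx)-p\cdot a-K\eta|a|^2,\\
V(b)&=v(\by+b)-v(\by)-q\cdot b+K\eta|b|^2
\end{align*}
satisfy, for a suitable $K$,
\begin{equation}\label{UV}
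U(a)-V(b)\le\frac K{\eps^2}|a-b|^2\qquad\text{for }|a|,|b|\le c(j)+1 .
\end{equation}
We now fix such an $\eps=\eps(\eta)$.

\smallskip\noindent\emph{Step 2: the viscosity inequalities.}
Define
\[
l_u=\int\big[u(\bx+j(\bx,z))-u(\bx)-p\cdot j(\bx,z)1_B(z)\big]\,d\mu(z),
\]
and define $l_v$ in the same way from $v,\by,q$. By \eqref{UV} with $b=0$ or $a=0$, and by \eqref{integ}, these integrals make sense, with $l_u\in[-\infty,\infty)$ and $l_v\in(-\infty,\infty]$.

Apply Lemma \ref{jets} with $\kappa=K/\eps^2$. Add $2K\eta I$ to the resulting $X$ and subtract it from $Y$. The new matrices, still called $X,Y$, satisfy \eqref{mat} with $18K$ in place of $K$. We claim that
\begin{equation}\label{visc}
F(\bx,u(\bx),p,X,l)\le0\le F(\by,v(\by),q,Y,l')\qquad\text{for all real }l>l_u,\ l'<l_v .
\end{equation}

Indeed, Lemma \ref{jets} provides points $x_i=\bx+a_i$ and quadratic polynomials $\phi_i$ such that $u-\phi_i$ has a local maximum at $x_i$,
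\[
(x_i,u(x_i),D\phi_i(x_i),D^2\phi_i)\to(\bx,u(\bx),p,X),
\]
and, by \eqref{parab},
\begin{equation}\label{dom}
u(x_i+h)-u(x_i)-D\phi_i(x_i)\cdot h\le(3\kappa+K\eta)|h|^2\qquad\text{for }|h|\le c(j).
\end{equation}
Choose $\delta_i\to0$ so small that the maximum holds on $B_{c(j)\delta_i}(x_i)$. Then $\I_{\delta_i}[\phi_i](x_i)\to0$. For large $i$, the second alternative of Definition \ref{def} fails: either $\bx\in\Omega$, or \eqref{strict} applies. So $x_i\in\Ob$ and the first alternative holds. On $B$, \eqref{dom} allows us to use Fatou's lemma, and on $B^c$ we use (T). This gives
\[
\limsup_i\I^{\delta_i}[u,\phi_i](x_i)\le l_u .
\]
The first inequality in \eqref{visc} follows from the monotonicity in $l$ and the continuity of $F$. The second is symmetric.

\smallskip\noindent\emph{Step 3: conclusion.}
For $z\in B$, take $a=j(\bx,z)$ and $b=j(\by,z)$ in \eqref{UV} and integrate. With (A1) and \eqref{small}, we find
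\[
l_u-l_v\le\rho_\eta:=C\eta+T_u(\bx)-T_v(\by)-(M-\eta)\mu(B^c).
\]
Choose real $l>l_u$ and $l'<l_v$ with $l-l'\le\rho_\eta^++\eta$, and let $R>\sup_{\Ob}|v|$. Using in turn (A2), \eqref{visc}, and (A4) together with (A3-3) and \eqref{small}, we get
\begin{align*}
\lambda_0(M-\eta)&\le F(\bx,u(\bx),p,X,l)-F(\bx,v(\by),p,X,l)\\
&\le F(\by,v(\by),q,Y,l')-F(\bx,v(\by),p,X,l)\\
&\le L_F(\rho_\eta^++\eta)+m_{R,18K}(3\eta).
\end{align*}
Let $\eta\to0$ along a sequence for which $\bx$ and $\by$ converge to some $\hat x\in\Ob$. By (T), and since $u-v\le M$ in $\R^N$,
\[
\limsup\rho_\eta\le T_u(\hat x)-T_v(\hat x)-M\mu(B^c)\le0 .
\]
Thus $\lambda_0M\le0$, a contradiction. \qed

\begin{remark}
By \eqref{small}, assumption (A3-3) is needed only when $\eps(1+|p|\vee|q|)\le\eta$. In this range it holds for linear terms $b(x)\cdot Du$ with $b$ Lipschitz.
\end{remark}

\section{Large jumps and convex domains}\label{sec:ex}

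\subsection{Condition (T) cannot be dropped}

Take $\Omega=(-1,1)$, $F=r-l$, $j(x,z)=z$ and $\mu=\sum_{k\ge1}2^{-k}\delta_{4k}$. Equation \eqref{E} becomes
\[
2u(x)=T_u(x)=\sum_{k\ge1}2^{-k}u(x+4k).
\]
Let $\varphi\in C_c^\infty(-1,1)$ be even and nonincreasing on $[0,\infty)$, with $\varphi(0)=1$. Set $\varphi_0=0$, $\varphi_k(x)=\varphi(kx)$ for $k\ge1$, and
\[
G(x)=\sum_{k\ge1}2^k(\varphi_k-\varphi_{k-1})(x-4k).
\]
Then $G$ is smooth and vanishes on $(-\infty,3]$. On $\Ob$, the series $T_G$ converges absolutely and telescopes to $1_{\{0\}}$.

Let $\gamma(x)=\max(x,-1)$ for $x\le1$, let $\gamma=\gamma_k\in(0,1]$ be constant on $[4k-1,4k+1]$, and let $\gamma$ be affine on the remaining intervals. Take the $\gamma_k$ so small that $g=\gamma G'$ satisfies $|g|,|g'|\le1$. Then (A1), (A2), (A3-3), (A4), (BC1) and (BC2) all hold. The functions
\[
u=G+\tfrac12\,1_{\{0\}},\qquad v=G+\big(\tfrac14-|x|\big)^+
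\]
satisfy \eqref{integ} and solve \eqref{BC} classically. On $\Ob$ we have $2u=T_u$, so $u$ is a subsolution. We also have $2v\ge T_v$ except at $0$, where no $C^2$ function touches $v$ from below. So $v$ is a supersolution. Nevertheless $u(0)>v(0)$. The only hypothesis of Theorem \ref{main} that fails is the lower semicontinuity of $T_v$.

\subsection{The Neumann condition in convex domains}

The proof of the other comparison result in \cite{BGJ}, Theorem 3.4, consists of a boundary argument followed by the whole-space argument of \cite{BI}. We do not repeat the latter, but the former can be done without trajectories.

Let $\Omega$ be any convex domain, $\bar d=\dist(\cdot,\Ob)$, $\gamma=D\bar d$ outside $\Ob$, and $g=0$. Let $x_0\in\Omega$, and let $(x,y)$ maximize
\[
u(x)-v(y)-\frac{|x-y|^2}{\eps^2}-\chi(|x-x_0|^2)-\chi(|y-x_0|^2),
\]
where $\chi$ is smooth and $\chi'>0$. Suppose that $x\notin\Omega$ and $\bar d(x)\ge\bar d(y)$. Every outward normal $n$ at $x$ is a subgradient of the convex function $\bar d$, so
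\[
n\cdot(x-y)\ge\bar d(x)-\bar d(y)\ge0,\qquad n\cdot(x-x_0)>0 .
\]
Hence the Neumann inequality for $u$ fails at $x$. The same is true for $v$ at $y$ if $y\notin\Omega$ and $\bar d(y)\ge\bar d(x)$. As in Lemma \ref{bad}(a), both points lie in $\Ob$, and the viscosity inequalities for \eqref{E} hold at both.

\end{document}
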